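# A SHARP CONVERGENCE CRITERION FOR THE ENERGY STABLE IEQ SCHEMES, AND THEIR DIVERGENCE FOR THE BINARY FLUID-SURFACTANT PHASE FIELD MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the linear, unconditionally energy stable schemes given by the "Invariant Energy Quadratization" (IEQ) approach converge when the nonlinearity reaches the highest order terms of a gradient flow. The answer depends on the eigenvalues of one matrix pencil. If they lie in $(-1,1/(2^q-1))$ along a smooth solution, the scheme of order $q=1,2$ converges with order $q$. If one of them lies outside the closed interval at a single point of the initial state, then for generic $C^\infty$ data the scheme diverges, and it loses a fixed amount of energy in a time that tends to zero with the step size. In particular, both schemes of Yang and Ju for the binary fluid-surfactant model diverge for generic smooth data in 2D and 3D. The failure also occurs for well-posed problems: for a uniformly convex polynomial energy, the computed phase variable does not converge to the exact solution even in the sense of distributions.

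## 1. Introduction

Surfactant molecules gather at the interface between two immiscible fluids and lower its tension. In the binary fluid-surfactant phase field (BFS-PF) model of [4, 16], this effect is described by the coupling energy $(\rho-|\nabla\phi|)^2$, where $\phi$ labels the fluids and $\rho$ is the surfactant concentration. A convex splitting scheme for the model was proposed in [7]. Yang and Ju [19] then constructed first and second order schemes by the IEQ approach, which writes the energy as a sum of squares of auxiliary variables. Their schemes are linear and dissipate the quadratic energy for every time step. They expected optimal error estimates to follow, left the proof open, and presented the approach as applicable whenever the nonlinear potentials are bounded from below.

From the numerical point of view, the main question is whether this kind of stability leads to convergence. It does for semilinear problems. Error estimates were proved in [20] for IEQ schemes for the Allen-Cahn and Cahn-Hilliard equations, and in [12] for the related scalar auxiliary variable scheme. For a fluid-surfactant system, a nonlinear positivity preserving scheme was analyzed in [14]. In the other direction, energy stable schemes can give wrong dynamics when the time step is large [11, 17], and stabilizing terms have been added to IEQ schemes for anisotropic models [18]. We know of no earlier proof that an IEQ scheme fails as the time step tends to zero, and of no criterion separating success from failure.

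The purpose of this paper is to give such a criterion for a class of quasilinear gradient flows that contains the BFS-PF model. As in [19], the schemes are discrete in time and continuous in space. We prove (i) *convergence* with optimal order when the criterion holds along a smooth solution (Theorem 3.1); (ii) *divergence* for generic smooth data when it is strictly violated at the initial time (Theorem 3.2); and (iii) that the BFS-PF model falls in the second case for all values of its parameters (Theorem 4.1). Thus the error estimates expected in [19] do not hold.

Several ingredients are classical. The splitting of the Hessian that we use is that of the Gauss-Newton method [3]. The number $1/(2^q-1)$ is the stability threshold of implicit-explicit backward differentiation formulas [1, 2]. The principle that linearized stability governs convergence goes back to Strang [15], and our multiplier is of Nevanlinna-Odeh type [13]. The divergence proof uses the extra phase variable of nonlinear geometric optics [9], and the passage from linear to nonlinear instability of [6, 8].

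Section 2 introduces the model and the general class of flows. Section 3 states the schemes and proves the two main theorems. Section 4 applies them to the BFS-PF model and to well-posed examples, and Section 5 lists what remains open.

## 2. The BFS-PF model and quasilinear gradient flows

Let $\Omega=[0,2\pi]^d$, $d\le3$, with periodic boundary conditions. We write $\|\cdot\|$ and $\|\cdot\|_s$ for the $L^2$ and $H^s$ norms. The BFS-PF energy is

$$E=\int_\Omega\Big(\frac\epsilon2|\nabla\phi|^2+\frac{(\phi^2-1)^2}{4\epsilon}+\frac\alpha2(\rho-|\nabla\phi|_\eta)^2+\beta(G(\rho)+B)\Big)dx,\tag{2.1}$$

where $\epsilon,\alpha,\beta>0$ and $|p|_\eta=\sqrt{|p|^2+\eta^2}$. The model in [19] has $\eta=0$, and we also allow a smoothing parameter $\eta>0$. The Flory-Huggins potential is $G(\rho)=\rho\ln\rho+(1-\rho)\ln(1-\rho)$ on $[\hat\epsilon,1-\hat\epsilon]$. Outside this interval it is continued as in [19, (3.1)] to a $C^2$ function of quadratic growth. The constant $B$ satisfies $\inf(G+B)>0$. With $Z=\nabla\phi/|\nabla\phi|_\eta$, the equations are

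$$\begin{aligned}\phi_t&=M_1\Delta\mu_\phi,&\mu_\phi&=-\epsilon\Delta\phi+\tfrac1\epsilon\phi(\phi^2-1)+\alpha\nabla\cdot\big((\rho-|\nabla\phi|_\eta)Z\big),\\ \rho_t&=M_2\Delta\mu_\rho,&\mu_\rho&=\alpha(\rho-|\nabla\phi|_\eta)+\beta G'(\rho).\end{aligned}\tag{2.2}$$

To describe the general class, set $u=(\phi,\rho)$ and $Ju=(\phi,\nabla\phi,\rho)$, with adjoint $J^*F=(F_\phi-\nabla\cdot F_p,F_\rho)$. For $z=(\phi,p,\rho)\in\mathbb R^{d+2}$ let $\Pi z=(0,p,\rho)$. We call vectors in the range of $\Pi$ *principal*. For $a\in\{0,1\}$ let
$$\mathcal M=\mathrm{diag}\big(M_1(-\Delta)^a,-M_2\Delta\big),\qquad \|u\|_*^2=(\mathcal M^{-1}u,u),$$
where the norm is defined on the range of $\mathcal M$. Given a vector function $Q(z)$ whose first $d$ components are $\sqrt\epsilon\,p$, we consider

$$E(u)=\frac12\|Q(Ju)\|^2,\qquad u_t=-\mathcal MJ^*\big(Q'(Ju)^TQ(Ju)\big).\tag{2.3}$$

The energy law is

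$$E(u(t))+\int_0^t\|u_t\|_*^2=E(u_0).\tag{2.4}$$

The variable $\rho$ may be absent, in which case its components are deleted everywhere.

Throughout, $Q$ is $C^\infty$ with $\partial_\rho Q\ne0$ on an open set $\mathcal O$, and one of two cases holds. Either $\mathcal O=\mathbb R^{d+2}$, or we have the BFS-PF model, for which $a=1$ and

$$Q=\Big(\sqrt\epsilon\,p,\ \frac{\phi^2-1}{\sqrt{2\epsilon}},\ \sqrt\alpha(\rho-|p|_\eta),\ \sqrt{2\beta(G(\rho)+B)}\Big),\qquad \mathcal O=\{\hat\epsilon<\rho<1-\hat\epsilon,\ |p|_\eta>0\}.\tag{2.5}$$

In the schemes we take $Z=0$ where $|p|_\eta=0$.

The following observation shows that the model with $\eta=0$ has no classical solutions. For this reason our divergence theorem will not presuppose any exact solution.

**Proposition 2.1.** *Let $\eta=0$ and $d\in\{2,3\}$. Suppose that $\phi\in C^1$, $\nabla\phi\ne0$ a.e., and $\rho$ is continuous and positive. Then $\mu_\phi\notin L^d$, and hence $\mu_\phi\notin H^1$.*

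*Proof.* Suppose $f=\phi(\phi^2-1)/\epsilon-\mu_\phi\in L^d$, and let $\Omega_h=\{\phi>\max\phi-h\}$. Test the formula for $\mu_\phi$ with $(\phi-\max\phi+h)_+$. For small $h$, the Sobolev inequality gives
$$\int_{\Omega_h}\big(\alpha\rho-(\epsilon+\alpha)|\nabla\phi|\big)|\nabla\phi|\le C\|f\|_{L^d(\Omega_h)}\int_{\Omega_h}|\nabla\phi|.$$
As $h\to0$, both $|\Omega_h|$ and $\sup_{\Omega_h}|\nabla\phi|$ tend to zero. This contradicts $\min\rho>0$. □

## 3. Numerical schemes and their analysis

### 3.1. Transformed system and the criterion

Let $\tau$ be the time step, $t_n=n\tau$, $z^n=Ju^n$ and $\delta f^n=f^n-f^{n-1}$. For the step from $n$ to $n+1$ set
$$\begin{aligned}q=1:&\quad f^\dagger=f^\star=f^n,\quad\tau_1=\tau;\\ q=2:&\quad f^\dagger=\tfrac13(4f^n-f^{n-1}),\quad f^\star=2f^n-f^{n-1},\quad\tau_2=\tfrac23\tau.\end{aligned}$$
The IEQ approach treats $Y=Q(Ju)$ as a new unknown. Starting from $u^0=u_0$ and $Y^0=Q(Ju_0)$, the scheme of order $q$ is

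$$u^{n+1}-u^\dagger=-\tau_q\mathcal MJ^*(P^TY^{n+1}),\qquad Y^{n+1}-Y^\dagger=P(z^{n+1}-z^\dagger),\qquad P=Q'(z^\star).\tag{3.1}$$

For $q=2$ the first step is taken with $q=1$. For (2.5), these are exactly the schemes (3.16)-(3.22) and (3.57)-(3.63) of [19].

Each step has a unique solution in $H^1\times L^2$ by the Lax-Milgram theorem. Let
$$\mathcal E^n=\tfrac12\|Y^n\|^2\ \ (q=1),\qquad\mathcal E^n=\tfrac14\big(\|Y^n\|^2+\|2Y^n-Y^{n-1}\|^2\big)\ \ (q=2),$$
and $D_\tau u^{n+1}=(u^{n+1}-u^\dagger)/\tau_q$. Testing the second equation with $Y^{n+1}$, as in [19], gives for all $\tau>0$ and $n\ge1$

$$\mathcal E^n+\tau\sum_{m=1}^n\|D_\tau u^m\|_*^2+\frac14\sum_{m=2}^n\|\delta^qY^m\|^2\le E(u_0).\tag{3.2}$$

For $z\in\mathcal O$ we split the Hessian of $\frac12|Q|^2$ as

$$H=A+N,\qquad A=Q'^TQ',\qquad N=\sum_iQ_iQ_i''.\tag{3.3}$$

The matrix $A$ is positive definite on principal vectors. Let $\nu_-(z)$ and $\nu_+(z)$ be the minimum and maximum of the Rayleigh quotient $Nv\cdot v/Av\cdot v$ over principal $v\ne0$. The criterion is

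$$-1<\nu_-(z)\quad\text{and}\quad\nu_+(z)<\frac1{2^q-1}.\tag{3.4}$$

Equivalently, $H>0$ and $2^qN<H$ on principal vectors. The first condition says that the flow is parabolic. The second is a restriction created by the scheme.

### 3.2. Convergence

We include a stabilized variant of the type used in [18]. For $\lambda\ge0$, it replaces $P^TY^{n+1}$ in (3.1) by

$$F^{n+1}=P^TY^{n+1}+\lambda\Pi(z^{n+1}-z^\star).\tag{3.5}$$

Put $N_\lambda=N-\lambda\Pi$.

**Theorem 3.1.** *Let $u$ be a smooth solution of (2.3) on $[0,T]$ with $Ju\in\mathcal O$. Suppose that $H>0$ and $2^qN_\lambda<H$ on principal vectors at every point $Ju(x,t)$; for $\lambda=0$ this is (3.4). Then for every $s$ and all sufficiently small $\tau$,*
$$\max_{t_n\le T}\big(\|u^n-u(t_n)\|_s+\|Y^n-Q(Ju(t_n))\|_s\big)\le C_s\tau^q.$$

*Proof.* Fix an integer $s\ge d+6$. Set $e^n=u^n-u(t_n)$, $\xi^n=Je^n$, $R^n=Y^n-Q(z^n)$, and
$$\|e\|_{*,s}^2=\sum_{|\mathbf i|\le s}\|\partial^{\mathbf i}e\|_*^2\ge c\|e\|_{s-1}^2.$$
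This norm is defined for the errors, because the scheme conserves the same masses as the flow. Assume inductively that

$$\|\xi^m\|_s+\|R^m\|_s\le\tau^{1/4}\quad\text{for }m\le n.\tag{3.6}$$

Then $z^\star\in\mathcal O$, and the next step is an elliptic problem with a smooth solution.

*Step 1: the auxiliary variable.* By (3.6), $\|F^m\|_s\le C$. The first equation of the scheme therefore gives $\|\delta z^m\|_\infty+\|\delta\xi^m\|_\infty\le C\tau$. The second gives
$$R^m-R^\dagger=Q'(z^\star)(z^m-z^\dagger)-\big(Q(z^m)-Q(z)^\dagger\big).$$
By Taylor's formula, the right side is a quadratic form in $\delta z^m,\delta z^{m-1}$ with smooth coefficients. On the exact solution it is $O(\tau^{q+1})$, or $O(\tau^2)$ in the first step. Subtract this value, use $\|fg\|_s\le C(\|f\|_\infty\|g\|_s+\|f\|_s\|g\|_\infty)$, and sum over the steps. We get

$$\|R^m\|_s\le C\tau^q+C\tau\sum_{i\le m}\|\xi^i\|_s\tag{3.7}$$

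for $m\le n$. This also holds for $m=n+1$ once $\|\xi^{n+1}\|_s\le\tau^{1/4}$, since the update for $Y$ then bounds $\|F^{n+1}\|_s$.

*Step 2: the error equation.* We have
$$P^TY^{n+1}=P^T\big(Q(z)^\dagger+P(z^{n+1}-z^\dagger)\big)+P^TR^\dagger.$$
The first term is a smooth function of $(z^{n+1},z^n,z^{n-1})$ that is affine in $z^{n+1}$. When the three arguments coincide, its differential is $A\dot z^{n+1}+N\dot z^\star=H\dot z^{n+1}-N\delta^q\dot z^{n+1}$. Hence, for $q\le m\le n+1$,

$$D_\tau e^m=-\mathcal MJ^*\big(H\xi^m-N_\lambda\delta^q\xi^m+f^m\big)+\mathfrak t^m.\tag{3.8}$$

Here the matrices are evaluated at $Ju(t_m)$, the truncation error satisfies $\|\mathfrak t^m\|_{*,s}\le C\tau^q$, and
$$\|f^m\|_s\le C\tau^{1/4}\sum_{i=0}^q\|\xi^{m-i}\|_s+C\sum_{i=1}^q\|R^{m-i}\|_s.$$
The first step reads $e^1/\tau=-\mathcal MJ^*((A(z^0)+\lambda\Pi)\xi^1)+O(\tau)$. Testing its derivatives with those of $e^1$ gives $\|e^1\|_{*,s}^2+\tau\|\xi^1\|_s^2\le C\tau^4$.

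*Step 3: a multiplier.* We claim that for some $L>0$ and all principal vectors $y^m$ with $y^0=0$,

$$\sum_{m=q}^{n+1}(Hy^m-N_\lambda\delta^qy^m)\cdot(y^m+L\delta y^m)\ge c\sum_{m=1}^{n+1}|y^m|^2-C|y^1|^2.\tag{3.9}$$

Write $|y|_H^2=Hy\cdot y$. Choose $\vartheta\in(0,1)$ such that $\tilde N=2^{-q}\vartheta H-N_\lambda\ge0$ on principal vectors. We have
$$Hy^m\cdot\delta y^m=\tfrac12\big(|y^m|_H^2-|y^{m-1}|_H^2+|\delta y^m|_H^2\big).$$
For $q=1$, $-N_\lambda\delta y^m\cdot\delta y^m\ge-\frac\vartheta2|\delta y^m|_H^2$. For $q=2$,
$$-N_\lambda\delta^2y^m\cdot\delta y^m\ge-\frac\vartheta8\big(3|\delta y^m|_H^2+|\delta y^{m-1}|_H^2\big)+\frac12\big(|\delta y^m|_{\tilde N}^2-|\delta y^{m-1}|_{\tilde N}^2\big).$$
The matrices change by $O(\tau)$ in each step. So in both cases the multiplier $\delta y^m$ produces at least
$$c\sum|\delta y^m|^2-C\tau\sum|y^m|^2-C|y^1|^2.$$
The multiplier $y^m$ produces at least $c\sum|y^m|^2-C\sum|\delta y^m|^2$. Taking $L$ large and then $\tau$ small proves (3.9).

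*Step 4: conclusion.* Apply $\partial^{\mathbf i}$, $|\mathbf i|\le s$, to (3.8). Take the $*$-inner product with $\tau\partial^{\mathbf i}(e^m+L\delta e^m)$ and sum over $m$ and $\mathbf i$. The time differences give at least $c\|e^{n+1}\|_{*,s}^2-C\|e^1\|_{*,s}^2$. For $q=2$ this follows from the identity used in (3.2) and from $\tau D_\tau e^m=\delta e^m+\frac12\delta^2e^m$.

We apply (3.9) with $y^m=\Pi\partial^{\mathbf i}\xi^m$. Each commutator, and each term involving a nonprincipal component, has a factor controlled by
$$\|\xi\|_{s-1}+\|(I-\Pi)\xi\|_s\le\gamma\|\xi\|_s+C_\gamma\|e\|_{*,s},$$
where $\gamma>0$ is arbitrary. Together with (3.7), this shows that $\mathcal N_m=\|e^m\|_{*,s}^2+\tau\sum_{i\le m}\|\xi^i\|_s^2$ satisfies
$$\mathcal N_{n+1}\le C\tau^{2q}+C\tau\sum_{m\le n+1}\mathcal N_m,$$
and likewise at all earlier indices. Gronwall's lemma gives $\mathcal N_{n+1}\le C\tau^{2q}$. Hence $\|\xi^{n+1}\|_s\le C\tau^{q-1/2}$, and (3.7) gives $\|R^{n+1}\|_s\le C\tau^q$. This closes the induction. It also gives $\|e^n\|_{s-1}+\|R^n\|_s\le C\tau^q$, and $s$ is arbitrary. □

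### 3.3. Divergence

Let $\mathcal X$ be the Fréchet space of periodic $C^\infty$ data. A property holds for *generic* data in an open subset of $\mathcal X$ if it holds there outside a countable union of nowhere dense sets. Such data are dense in that subset, by Baire's theorem. Define the open set
$$\mathcal U_q=\Big\{u_0\in\mathcal X:\ \text{for some }x,\ z=Ju_0(x)\in\mathcal O\text{ satisfies }\nu_-(z)<-1\text{ or }\nu_+(z)>\tfrac1{2^q-1}\Big\}.$$

**Theorem 3.2.** *Fix any sequence of time steps tending to zero. For generic $u_0\in\mathcal U_q$ there exist $c>0$, a subsequence $\tau_j$, and indices $2\le n_j\le\tau_j^{-1/2}$, such that the solution of (3.1) satisfies*

$$\|z^n-z^{n-1}\|^2\ge c,\qquad\|\delta^qY^n\|^2\ge4c\tag{3.10}$$

*at $n=n_j$. Consequently, for every $T>0$:*

*(i) The piecewise linear interpolants of $u^n$ with steps $\tau_j$ have no subsequence that converges in $C([0,T];H^1\times L^2)$.*

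*(ii) Every distributional limit $(u,Y)$ of the piecewise constant interpolants, along a subsequence of $\tau_j$, satisfies*

$$\frac12\|Y(t)\|^2+\int_0^t\|u_t\|_*^2\le E(u_0)-c\quad\text{for a.e. }t\in(0,T).\tag{3.11}$$

*In particular, $(u^n,Y^n)$ does not converge, even weakly, to $(u,Q(Ju))$ for any $u$ obeying the energy law (2.4).*

The scheme treats $A$ implicitly and $N$ explicitly, so short waves can grow by a fixed factor in each step. The law (3.2) does not prevent this, because the waves draw their energy from $Y$. We shall show that they reach amplitude of order one on a set of fixed measure.

We need three lemmas. Their constants are uniform for $z_c$ in a compact subset of $\mathcal O$ and for small $\tau$. Put
$$A_c=\Pi A(z_c)\Pi,\quad N_c=\Pi N(z_c)\Pi,\quad\mathcal K=J\mathcal MJ^*,\quad\Gamma=(I+\tau_q\mathcal KA_c)^{-1}\tau_q\mathcal K.$$
Here $\Gamma$ is a Fourier multiplier, with symbol $\Gamma(k)$. For the increment $h=z^{n+1}-z^\dagger$, the scheme gives $h=-\tau_q\mathcal K(P^TY^\dagger+A(z^\star)h)$. Equivalently,

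$$h=-\Gamma\big[P^TY^\dagger+(A(z^\star)-A_c)h\big],\qquad Y^{n+1}=Y^\dagger+Ph.\tag{3.12}$$

Let $\Theta=\Pi+\tau^{-1/4}(I-\Pi)$. For a unit vector $\omega$, let $\mathcal P_\omega$ be the plane spanned by $(0,\omega,0)$ and $e_\rho=(0,0,1)$.

**Lemma 3.1.** *(a) $|\Theta\Gamma(k)\Theta|\le C$ and $|\Gamma(k)|\le C\tau(1+|k|)^4$.*

*(b) The matrix $\Gamma_0=\Pi\Gamma(k)\Pi$ is Hermitian, and $\Gamma_0A_c\Gamma_0\le\Gamma_0$.*

*(c) $|\Gamma(k\pm\omega/\tau)-\Gamma_\omega|\le C\tau(1+|k|)$, where the constant matrix $\Gamma_\omega$ vanishes on $\mathcal P_\omega^\perp$ and satisfies $\Gamma_\omega A_c=I$ on $\mathcal P_\omega$.*

*Proof.* By continuity it suffices to consider nonzero frequencies. Let $S$ have columns $(1/(i|k|),k/|k|,0)$ and $e_\rho$, and let $\Sigma^{-1}=\tau_q\,\mathrm{diag}(M_1|k|^{2+2a},M_2|k|^2)$. Then $\tau_q\mathcal K=S\Sigma^{-1}S^*$, and so
$$\Gamma=S\,\Xi\,S^*,\qquad\Xi=(\Sigma+S^*A_cS)^{-1}.$$
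The $2\times2$ matrix $S^*A_cS$ is bounded and uniformly positive definite. Hence

$$|\Xi_{ii}|\le\frac C{1+\Sigma_i},\qquad|\Xi_{12}|\le\frac C{(1+\Sigma_1)(1+\Sigma_2)}.\tag{3.13}$$

Since $|k|^{-j}/(1+\Sigma_1)\le C\tau^{j/4}$ for $j=1,2$, the first bound in (a) follows. The second follows from $0\le\Gamma\le\tau_q\mathcal K$. Part (b) follows from $\Xi S^*A_cS\,\Xi\le\Xi$.

For (c), let $S_\omega$ have columns $(0,\omega,0)$ and $e_\rho$, and put $\Gamma_\omega=S_\omega(S_\omega^TA_cS_\omega)^{-1}S_\omega^T$. If $|k|\le1/(2\tau)$, then at the frequency $k\pm\omega/\tau$ we have $\Sigma=O(\tau)$ and $S=S_\omega\mathrm{diag}(\pm1,1)+O(\tau(1+|k|))$. For larger $|k|$, (c) follows from the boundedness of $\Gamma$. □

The next lemma says that one step is local, up to an exponentially small error. It lets us ignore the rest of the domain, where $Q$ may be nonsmooth and only the energy bound is available.

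**Lemma 3.2.** *There is $c_0>0$ with the following property. Let $\mathcal C'\subset\mathcal C$ be concentric cubes whose boundaries are at least $\tau^{1/16}$ apart. Let $A(x)$ be symmetric on $\mathcal C$, with*
$$|A|\le C,\qquad|\Pi A\Pi-A_c|\le c_0,\qquad\|A\|_{C^{1/2}}\le\tau^{-1}.$$
*If $\mathsf u=(\varphi,\varrho)\in H^1\times L^2$ solves $\mathsf u=-\tau_q\mathcal MJ^*(AJ\mathsf u+f)$ in $\mathcal C$, then*
$$\|J\mathsf u\|_{C^{1/2}(\mathcal C')}\le\tau^{-C}\big(\|f\|_{C^{1/2}(\mathcal C)}+e^{-\tau^{-1/16}}\|J\mathsf u\|_{L^2(\mathcal C)}\big).$$

*Proof.* Put $F=AJ\mathsf u+f$. Let $\chi$ be a cutoff in $\mathcal C$ with $|\nabla^j\chi|\le C\tau^{-j/8}$. Then
$$(I+\tau_q\mathcal MJ^*A_cJ)(\chi\mathsf u)=-\tau_q\mathcal MJ^*\big(\chi F-A_cJ(\chi\mathsf u)\big)+\tau_q[\mathcal MJ^*,\chi]F.$$
Applying $\Psi=\Theta J(I+\tau_q\mathcal MJ^*A_cJ)^{-1}$ gives

$$\Theta J(\chi\mathsf u)=-\Theta\Gamma\big[\chi f+(A-A_c)J(\chi\mathsf u)-A(0,\varphi\nabla\chi,0)\big]+\tau_q\Psi[\mathcal MJ^*,\chi]F.\tag{3.14}$$

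The symbol of $\Psi$ is $\Theta S\,\Xi\,\Sigma\,\mathrm{diag}(i|k|,1)$. By (3.13), its two columns are bounded by
$$\frac{C(|k|+\tau^{-1/4})}{1+\tau|k|^{2+2a}}\qquad\text{and}\qquad\frac C{1+\tau|k|^2}.$$
The components of the commutator are sums of terms $\nabla^i(F\nabla^j\chi)$ with $j\ge1$. In the first component $i+j\le1+2a$, and in the second $i+j\le2$. Thus each term contributes at most $C\tau^{j/4}\|F\nabla^j\chi\|$ to the $L^2$ norm of (3.14).

Next, $|\Theta^{-1}(A-A_c)\Theta^{-1}|\le c_0+C\tau^{1/4}$. By Lemma 3.1(a), the term with $A-A_c$ can be absorbed if $c_0$ is small. Also $|\varphi|\le\tau^{1/4}|\Theta J\mathsf u|$. We obtain
$$\|\Theta J(\chi\mathsf u)\|\le C\|f\|_{L^2(\mathcal C)}+C\tau^{1/8}\|\Theta J\mathsf u\|_{L^2(\operatorname{supp}\chi)}.$$
We iterate this over $\lceil\tau^{-1/16}\rceil$ nested cutoffs. This proves the asserted bound with the $L^2$ norm on the left, taken over the cube halfway between $\mathcal C'$ and $\mathcal C$.

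It remains to pass to the Hölder norm. With $\mu=F_\phi-\nabla\cdot F_p$, the equations are
$$\tau_qM_2\Delta F_\rho=\varrho,\qquad\tau_qM_1(-\Delta)^a\mu=-\varphi.$$
A local $L^\kappa$ bound on $J\mathsf u$ therefore gives local $W^{1,\kappa}$ bounds on $F_\rho$ and $\mu$. Solve the $\rho$-component of $F=AJ\mathsf u+f$ for $\varrho$, and substitute into $-\nabla\cdot F_p=\mu-F_\phi$. This gives a scalar uniformly elliptic equation for $\varphi$ in divergence form, with Hölder coefficients.

The interior $W^{1,\kappa}$ estimate now improves the integrability of $J\mathsf u$ by one Sobolev embedding. After finitely many repetitions $\kappa>2d$, and the interior $C^{1,1/2}$ estimate applies [5]. Rescaling to balls of radius $\tau^3$ shows that all constants are bounded by powers of $\tau^{-1}$. □

Define $\pi_\nu(\zeta)=\zeta+\nu$ for $q=1$, and $\pi_\nu(\zeta)=\zeta^2+2\nu\zeta-\nu$ for $q=2$. Let $g(\nu)$ be the largest modulus of a root. The explicit roots show that $g$ decreases on $(-\infty,0]$ and increases on $[0,\infty)$. They also show that $g(\nu)>1$ exactly when $\nu\notin[-1,1/(2^q-1)]$, and that the largest root is then real and strictly dominant. Set
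$$\Lambda(z)=\max\{g(\nu_-(z)),g(\nu_+(z))\}.$$

**Lemma 3.3.** *Let $\Lambda(z_c)>1$, and let $\Gamma_0=\Pi\Gamma_0\Pi$ be Hermitian with $\Gamma_0A_c\Gamma_0\le\Gamma_0$. Then the recursion $w^{n+1}=w^\dagger-\Gamma_0(N_cw^\star+A_cw^\dagger)$ on principal vectors has spectral radius at most $\Lambda(z_c)$.*

*Proof.* Let $w^n=\zeta^nv$ be a solution with $|\zeta|>1$ and $v^*A_cv=1$. Put $\nu=v^*N_cv\in[\nu_-,\nu_+]$. Let $b(\zeta)=\zeta-1$ for $q=1$, and $b(\zeta)=(\zeta-1)(\zeta-\frac13)$ for $q=2$. At $n=q-1$ the recursion says
$$v=\Gamma_0f,\qquad f=-(N_cw^\star+A_cw^\dagger)/b(\zeta).$$
Hence $v^*f=f^*\Gamma_0f\ge v^*A_cv=1$. Writing $v^*f=1+\varsigma$ with $\varsigma\ge0$, we find
$$\varsigma\,b(\zeta)+\pi_\nu(\zeta)=0.$$
The roots of both $b$ and $\pi_\nu$ have modulus at most $\Lambda$. The monic real polynomials of degree $q$ with this property form a convex set. For $\zeta^2+c_1\zeta+c_2$, it is given by $|c_2|\le\Lambda^2$ and $\Lambda|c_1|\le\Lambda^2+c_2$. Therefore $|\zeta|\le\Lambda$. □

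**Proposition 3.1.** *For every $u_0\in\mathcal U_q$ there is $c>0$ with the following property. For every neighborhood $\mathcal V$ of $u_0$ in $\mathcal X$ and all sufficiently small $\tau$, there are a nonempty open set of data in $\mathcal V$ and an index $2\le n_*\le\tau^{-1/2}$ for which (3.10) holds at $n=n_*$.*

*Proof.* *Step 1: the region and the parameters.* Let $z_0=Ju_0$. Choose a closed ball $\mathcal B$ on which $z_0\in\mathcal O$ and $\Lambda(z_0)>1$. After shrinking it, we have $\Lambda(z_0)=g(\nu)$ on $\mathcal B$, where $\nu(x)$ is a fixed one of the two functions $\nu_\pm(z_0(x))$. After shrinking it again, the Rayleigh quotient of $e_\rho$ either equals $\nu$ throughout $\mathcal B$ or stays a positive distance from $\nu$.

A constant is called *universal* if it depends only on the model, $u_0$ and $\mathcal B$. Given $\mathcal V$, we shall choose $K$ large, then $r$ small, and finally let $\tau\to0$. The notation $O_r$ allows dependence on $K$ and $r$. Put
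$$n_*=\lceil K\ln(1/\tau)\rceil.$$
Fill at least half of $\mathcal B$ with finitely many disjoint cubes $\mathcal C=x_c+(-r,r)^d$. Fix one of them, and write $z_c=z_0(x_c)$ and $\Lambda=\Lambda(z_c)$.

There are a unit vector $\omega$ and smooth functions $\tilde\nu(x)$ and $v(x)\in\mathcal P_\omega$ on $\mathcal C$, with universal bounds on their derivatives, such that

$$\big(N(z_0)-\tilde\nu A(z_0)\big)v\perp\mathcal P_\omega,\qquad A(z_0)v\cdot v=1,\qquad\tilde\nu(x_c)=\nu(x_c).\tag{3.15}$$

In the first alternative, take $v$ parallel to $e_\rho$. In the second, choose $\omega$ so that $\mathcal P_\omega$ contains an extremal vector at $x_c$. The two eigenvalues of the pencil $N-\nu A$ restricted to $\mathcal P_\omega$ are then uniformly separated, so they and their eigenvectors are smooth. If $\rho$ is absent, $\mathcal P_\omega$ is a line and smoothness is immediate.

*Step 2: the scheme on profiles.* Consider real functions of $(x,\theta)$ that are $2r$-periodic in $x$ and $2\pi$-periodic in $\theta$. Fix $s=d+6$, and let $|||f|||$ be the $H^s$ norm of $(y,\theta)\mapsto f(x_c+ry,\theta)$. The product, composition and embedding constants of this norm do not depend on $r$.

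On these functions we replace $\nabla$ by $\nabla_x+\tau^{-1}\omega\partial_\theta$. Then $\Gamma$ acts on the Fourier mode $(k,l)$ as $\Gamma(k+l\omega/\tau)$, so it is bounded. A profile solution of (3.12) becomes an exact solution in $x$ when we set $\theta=\omega\cdot x/\tau$.

Let $\hat z=z_c+\chi_1(z_0-z_c)$, where $\chi_1$ is a rescaled fixed cutoff, supported in $\mathcal C$ and equal to one on the concentric cube $\frac34\mathcal C$. Then $|||\hat z-z_c|||\le Cr$. With $R^n=Y^n-Q(z^n)$, we use the state
$$X^n=(z^n-\hat z,\ z^{n-1}-\hat z,\ R^n,\ R^{n-1}),$$
where level $-1$ is a copy of level $0$.

For $X$ in a ball of universal radius, $\Theta^{-1}(A(z^\star)-A_c)\Theta^{-1}$ is small. By Lemma 3.1(a), $I+\Gamma(A(z^\star)-A_c)$ then has a bounded inverse. Thus (3.12) defines a map $X^{n+1}=\Phi_n(X^n)$ on that ball, whose first two derivatives are bounded by a universal constant $C_0\ge2$.

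At $X=0$, Lemma 3.1(a) gives $h=O_r(\tau)$. Differentiating (3.12), we find that $\Phi_n'(0)$ is given, up to an operator of norm $O_r(\tau)$, by

$$\dot h=-\Gamma\big[N\dot z^\star+A\dot z^\dagger+Q'^T\dot R^\dagger+(A-A_c)\dot h\big],\qquad\dot z^{n+1}=\dot z^\dagger+\dot h,\qquad\dot R^{n+1}=\dot R^\dagger.\tag{3.16}$$

Here the coefficients are evaluated at $\hat z$.

*Step 3: the unperturbed orbit.* Let $\bar X^n$ start from $\bar X^0=0$. We claim that

$$|||\bar X^n|||\le\tau^{1/2}\quad\text{for }n\le n_*.\tag{3.17}$$

For $\mathsf Z=(z,Y)$, the scheme has the form $\mathsf Z^{n+1}-\mathsf Z^\dagger=\tau\mathcal G^n(\mathsf Z)$, where $\mathcal G^n$ is a smooth differential expression of order at most four. Define Picard iterates by $\mathsf Z_{(0)}^n=(\hat z,Q(\hat z))$ and
$$\mathsf Z_{(j+1)}^{n+1}-\mathsf Z_{(j+1)}^\dagger=\tau\mathcal G^n(\mathsf Z_{(j)}),$$
all with the same initial value. By induction, $\mathsf Z_{(j)}-\mathsf Z_{(j-1)}=O_r((n_*\tau)^j)$ in every Sobolev norm, for each fixed $j$.

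Thus $\mathsf Z_{(j)}$ stays within $O_r(n_*\tau)$ of its initial value, and it solves the scheme with residuals $r_z,r_Y=O_r((n_*\tau)^j)$. Its increment minus $r_z$ solves (3.12) with $Y^\dagger+r_Y$ in place of $Y^\dagger$. So it satisfies $X^{n+1}=\Phi_n(X^n)$ up to an error of the same order. Its distance from $\bar X^n$ is therefore $O_r(C_0^{n_*}(n_*\tau)^j)$. Since $C_0^{n_*}$ is bounded by a fixed power of $1/\tau$, a large $j$ proves (3.17).

*Step 4: an upper bound for the growth.* Let $\mathcal T$ be the multiplier obtained from (3.16) by freezing the coefficients at $z_c$, replacing $\Gamma$ by $\Gamma_0$, and dropping $(A-A_c)\dot h$. By Lemma 3.1(a), both $\Gamma-\Gamma_0$ and $(I-\Pi)\dot h$ are of order $\tau^{1/4}$. Hence $\|\Phi_n'(\bar X^n)-\mathcal T\|\le Cr+o(1)$ for $n\ge1$.

The symbol of $\mathcal T$ is block triangular. The components $(I-\Pi)\dot z$ and $\dot R$ follow $f^{n+1}=f^\dagger$, and the remaining block is that of Lemma 3.3. So its spectral radius is at most $\Lambda$. The admissible pairs $(z_c,\Gamma_0)$ form a compact set. For every $\gamma>0$, the powers of $\Lambda^{-1-\gamma/2}\mathcal T$ are therefore bounded by a constant depending only on $\gamma$ and universal quantities.

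The discrete Duhamel formula now gives, for $r\le r(\gamma)$ and small $\tau$,

$$\big\|\Phi_{n-1}'(\bar X^{n-1})\cdots\Phi_m'(\bar X^m)\big\|\le C_\gamma\Lambda^{(1+\gamma)(n-m)},\qquad0\le m<n\le n_*.\tag{3.18}$$

*Step 5: a growing wave.* Let $\zeta(x)$ be the dominant root of $\pi_{\tilde\nu(x)}$, so that $|\zeta|=\Lambda+O(r)$. Define $b_0=1$, $b_1=-\tilde\nu$ and $b_{n+1}=-\tilde\nu b^\star$. Then $b_n=\zeta^n$ for $q=1$. For $q=2$, $b_n=\frac12(\zeta^n+\zeta'^n)$, where $\zeta'$ is the other root.

Take a rescaled fixed cutoff $\chi_0\not\equiv0$ supported in $\frac12\mathcal C$, and set
$$w^n=\chi_0\,\zeta^{-n_*}b_n\,v\cos\theta,\qquad\mathcal W^n=(w^n,w^{n-1},0,0).$$
The factor $\zeta(x)^{-n_*}$ makes the wave reach order one at all points in the same step. Derivatives of $\zeta^{n-n_*}$ produce only powers of $n_*-n$. Hence, for $r\le r(\gamma)$,

$$|||\mathcal W^n|||\le C_\gamma\Lambda^{(1-\gamma)(n-n_*)},\tag{3.19}$$

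and the same bound holds with one more derivative.

By (3.15), $Aw^{n+1}+Nw^\star\perp\mathcal P_\omega$. So $\mathcal W^n$ solves (3.16) exactly when $\Gamma$ is replaced by $\Gamma_\omega$. Lemma 3.1(c) and (3.17) then give
$$|||\mathcal W^{n+1}-\Phi_n'(\bar X^n)\mathcal W^n|||=O_r\big(\tau^{1/2}\Lambda^{(1-\gamma)(n-n_*)}\big).$$
Write $v=(0,v_1\omega,v_2)$, and define the perturbation of the datum by
$$\psi_{\mathcal C}=\chi_0\,\zeta^{-n_*}(\tau v_1\sin\theta,\ v_2\cos\theta).$$
Then $J\psi_{\mathcal C}=w^0+O_r(\tau\Lambda^{-(1-\gamma)n_*})$. Let $\dot X^{n+1}=\Phi_n'(\bar X^n)\dot X^n$ with $\dot X^0=(J\psi_{\mathcal C},J\psi_{\mathcal C},0,0)$. By (3.18),
$$|||\dot X^n-\mathcal W^n|||=O_r\big(\tau^{1/2}n_*\Lambda^{2\gamma n_*}\big)\Lambda^{n-n_*}.$$
Choose $\gamma=\gamma(K)$ so that $2\gamma K\ln\Lambda\le\frac14$ for all cubes. Then, for small $\tau$,

$$|||\dot X^n-\mathcal W^n|||\le\tau^{1/8}\Lambda^{n-n_*}.\tag{3.20}$$

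*Step 6: the nonlinear orbit.* From now on we use (3.18) and (3.19) with $\gamma=\frac14$, so that their constants are universal. By (3.20), $|||\dot X^n|||\le C_1\Lambda^{\frac34(n-n_*)}$.

Let $X^n$ start from $\sigma\dot X^0$. Suppose that $|||X^m-\bar X^m|||\le2C_1\sigma\Lambda^{\frac34(m-n_*)}$ for $m<n$. Taylor's formula and (3.18) give
$$|||X^n-\bar X^n-\sigma\dot X^n|||\le C\sigma^2\sum_{m<n}\Lambda^{\frac54(n-m)}\Lambda^{\frac32(m-n_*)}\le C_2\sigma^2\Lambda^{\frac32(n-n_*)}.$$
For a small universal $\sigma$, this closes the induction up to $n_*$. Hence, uniformly in $(x,\theta)$ and $n\le n_*$,

$$z^n=\hat z+\sigma w^n+O(\sigma^2)+o(1),\qquad Y^n=Q(\hat z)+\sigma Q'(\hat z)w^n+O(\sigma^2)+o(1),\tag{3.21}$$

where the $O(\sigma^2)$ constants are universal.

For $i=1,2$ we have
$$\delta^iw^{n_*}=q^{-1}\chi_0(1-1/\zeta)^i\,v\cos\theta+o(1).$$
Moreover $|Q'(z_0)v|=1$, and $|1-1/\zeta|$ is bounded below. Now set $\theta=\omega\cdot x/\tau$. As $\tau\to0$, $\cos^2\theta$ tends weakly to $\frac12$. After fixing a small universal $\sigma$, we obtain

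$$\int_{\frac12\mathcal C}|\delta z^{n_*}|^2\ge c_1|\mathcal C|,\qquad\int_{\frac12\mathcal C}|\delta^qY^{n_*}|^2\ge c_1|\mathcal C|,\tag{3.22}$$

with a universal $c_1>0$. Denote these restricted profiles by $(\tilde z^n,\tilde Y^n)$. They are bounded, their $C^1$ norms are $O_r(\tau^{-1})$, and $\tilde z^n$ is within $C(r+\sigma)$ of $z_c$.

*Step 7: comparison with the actual scheme.* Let $(z^n,Y^n)$ now denote the solution of (3.1) on $\Omega$ with datum

$$u_0+\sigma\sum_{\mathcal C}\psi_{\mathcal C}+u',\qquad\|u'\|_{C^2}<e^{-\tau^{-1/16}},\tag{3.23}$$

where each $\psi_{\mathcal C}$ is evaluated at its own phase $\omega\cdot x/\tau$. We have $\|\psi_{\mathcal C}\|_{C^m}=O_r(\tau^{-m}\Lambda^{-n_*/2})$. Since $\mathcal V$ contains a $C^m$ ball about $u_0$ for some $m$, we can choose $K$ so that the open set of data (3.23) meets the interior of $\mathcal V$ for all small $\tau$.

Take equally spaced nested cubes from $\mathcal C_0=\frac34\mathcal C$ to $\mathcal C_{n_*}=\frac12\mathcal C$. Their spacing $r/(4n_*)$ exceeds $\tau^{1/16}$ for small $\tau$. Set
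$$\varepsilon_n=\max_{m\le n}\|(z^m-\tilde z^m,\ Y^m-\tilde Y^m)\|_{C^{1/2}(\mathcal C_n)}.$$
Then $\varepsilon_0\le\tau^{-C}e^{-\tau^{-1/16}}$.

Suppose $\varepsilon_n\le\tau$. On $\mathcal C_n$, the difference $\mathsf u$ of the two increments $u^{n+1}-u^\dagger$ satisfies the hypotheses of Lemma 3.2, with $A=A(z^\star)$ and
$$f=P^TY^\dagger-\tilde P^T\tilde Y^\dagger+\big(A(z^\star)-A(\tilde z^\star)\big)\tilde h,\qquad\|f\|_{C^{1/2}(\mathcal C_n)}\le\tau^{-C}\varepsilon_n.$$
The energy law (3.2) bounds $\|Y^m\|$ and $\|\phi^m\|_1$ for $m\le n_*$. On $\mathcal C_n$ we have $|h|\le C(|Ph|+|(I-\Pi)h|)$, and $Ph=Y^{n+1}-Y^\dagger$. Hence $\|J\mathsf u\|_{L^2(\mathcal C_n)}\le C$. Lemma 3.2 and the update for $Y$ give
$$\varepsilon_{n+1}\le\tau^{-C}\big(\varepsilon_n+e^{-\tau^{-1/16}}\big).$$
Since $n_*=O(\ln(1/\tau))$, induction yields
$$\varepsilon_n\le\exp\big(CK\ln^2\tau-\tau^{-1/16}\big)\le\tau\qquad\text{for all }n\le n_*.$$
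So (3.22) holds for the actual solution, with $c_1/2$ in place of $c_1$. Summing over the cubes gives (3.10) with $c=c_1|\mathcal B|/16$. This constant does not depend on $\mathcal V$. □

*Proof of Theorem 3.2.* For integers $l,j\ge1$, consider the data for which (3.10) holds with $c=1/l$, for some step $\tau<1/j$ of the given sequence and some $2\le n\le\tau^{-1/2}$. Let $\mathcal D_{l,j}$ be the interior of this set. Boundaries of open sets are nowhere dense, so a generic $u_0\in\mathcal U_q$ lies on none of the boundaries $\partial\mathcal D_{l,j}$.

By Proposition 3.1, there is an $l$ such that $u_0\in\overline{\mathcal D_{l,j}}$ for every $j$. Hence $u_0\in\mathcal D_{l,j}$ for every $j$, which proves (3.10) along a subsequence.

The first inequality in (3.10) excludes equicontinuity and proves (i). The second, with (3.2), gives
$$\mathcal E^n+\tau\sum_{m\le n}\|D_\tau u^m\|_*^2\le E(u_0)-c\qquad\text{for }t_n\ge\tau^{1/2}.$$
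By (3.2), $Y^n$ and $2Y^n-Y^{n-1}$ are bounded in $L^2$, and both converge weakly to $Y$. Likewise $D_\tau u^n$ converges weakly to $u_t$. Integrate the last inequality against a nonnegative test function of $t$. Weak lower semicontinuity then gives (3.11). □

**Remark 3.1.** *The waves in the proof become shorter as $\tau\to0$. They are absent from a refinement test on a fixed spatial grid, such as the one in [19]. Suppose, however, that a spatial discretization converges to (3.1) in the energy norm for each fixed $\tau$. By a diagonal argument it inherits (3.10), with a smaller constant, on sufficiently fine meshes. It therefore cannot converge without a relation between the mesh size and the time step.*

## 4. Applications

### 4.1. The BFS-PF model

For (2.5) and $v=(0,\mathbf b,v_\rho)$, put $Z=p/|p|_\eta$ and $K_B=G'^2/(2(G+B))$. Then

$$\begin{aligned}Av\cdot v&=\epsilon|\mathbf b|^2+\alpha(v_\rho-Z\cdot\mathbf b)^2+\beta K_Bv_\rho^2,\\ Nv\cdot v&=-\alpha\frac{\rho-|p|_\eta}{|p|_\eta}\big(|\mathbf b|^2-(Z\cdot\mathbf b)^2\big)+\beta(G''-K_B)v_\rho^2.\end{aligned}\tag{4.1}$$

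Following [19], let $U^n$ and $V^n$ be the rescaled components of $Y^n$ that approximate $\phi^2-1$ and $\rho-|\nabla\phi|$. It was argued heuristically there that the defect $R_V^n=V^n-(\rho^n-|\nabla\phi^n|)$ is $O(\tau)$.

**Theorem 4.1.** *Let $\eta=0$ and $d\in\{2,3\}$, with any admissible values of the other parameters. For generic smooth data with $\hat\epsilon<\rho_0<1-\hat\epsilon$, the conclusions of Theorem 3.2 hold for both schemes.*

*For $q=1$, the subsequence can also be chosen so that*

$$\int_\Omega R_V^n\,dx\ge c\quad\text{for all }n\ge n_j.\tag{4.2}$$

*Along it, and for every $T>0$, $(\phi^n,\rho^n)$ does not converge in $L^2(0,T;H^1\times L^2)$ to any distributional solution of (2.2) with $\nabla\phi\ne0$ a.e.*

*Proof.* A nonconstant smooth periodic $\phi_0$ has points where $p=\nabla\phi_0$ is nonzero and arbitrarily small. Taking $\mathbf b\perp p$ and $v_\rho=0$ in (4.1) gives
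$$\nu_-\le-\frac{\alpha(\rho-|p|)}{\epsilon|p|}.$$
This is less than $-1$ when $|p|<\alpha\rho/(\epsilon+\alpha)$. So all the data considered with nonconstant $\phi_0$ lie in $\mathcal U_1\cap\mathcal U_2$, and Theorem 3.2 applies.

Let $q=1$. The update for $V$ gives

$$\delta R_V^n=|\nabla\phi^n|-Z^{n-1}\cdot\nabla\phi^n\ge0.\tag{4.3}$$

The term $\beta(G''-K_B)v_\rho^2$ is bounded in modulus by $C\,Av\cdot v$, uniformly in $p$. In Proposition 3.1, choose $\mathcal B$ where $|p|$ is so small that $|p|<\rho_0$ and $\nu_-<-C-2$. Then $\nu_+\le C$, so $\nu=\nu_-$. By (4.1), the vector $v$ in (3.15) has a gradient component orthogonal to $p$ whose length is bounded below.

At $n=n_*$, the right side of (4.3) is at least $|(\delta\nabla\phi^n)^\perp|^2/(2|\nabla\phi^n|)$ on the cubes $\frac12\mathcal C$, where $\perp$ refers to $Z^{n-1}$. Therefore (3.21) and Step 7 give $\int\delta R_V^{n_*}\ge c$ for the data (3.23), after decreasing $c$. Adding this inequality to the definition of $\mathcal D_{l,j}$, and using (4.3), proves (4.2).

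Finally, suppose the interpolants converge to a solution as stated. Then $Z^n\to Z$ in measure, and $R_V^n\rightharpoonup R_V$ in $L^2$ along a subsequence. The limit satisfies $R_V\ge0$ and $\int R_V\,dx\ge c$ for a.e. $t$. Moreover, by (3.2),
$$\|U^n-(\phi^n)^2+1\|_{L^1}=\sum_{m\le n}\|\delta\phi^m\|^2\le C\sum_{m\le n}\|\delta\phi^m\|_{-1}\|\nabla\delta\phi^m\|\le C\tau^{1/2}.$$
Since $U^n$ is bounded in $L^2$, it converges weakly to $\phi^2-1$. Pass to the limit in the equation for $\phi$ and subtract (2.2). We obtain $\Delta\nabla\cdot(R_VZ)=0$, and hence $\nabla\cdot(R_VZ)=0$. Testing with $\phi$ gives $\int R_V|\nabla\phi|\,dx=0$, a contradiction. □

### 4.2. The smoothed model

Smoothing the coupling does not repair the schemes. If $\eta\ge\alpha/(\epsilon+\alpha)$, then (4.1) shows that $H>0$ on principal vectors throughout $\mathcal O$, so the model is parabolic. However, the choice $v=e_\rho$ gives
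$$\nu_+\ge\frac{\beta(G''-K_B)}{\alpha+\beta K_B}.$$
Take the default values of [19], namely $\alpha=0.01$, $\beta=0.05$, $B=1$ and $\hat\epsilon=10^{-4}$. For $\rho\in[0.3,0.7]$ we have $G''\ge4$ and
$$K_B\le\frac{(\ln\frac73)^2}{2(1-\ln2)}<1.18,$$
so $\nu_+>2$. Thus, for every $\eta>0$, both schemes diverge for generic smooth data such that $\rho_0$ takes a value in $(0.3,0.7)$. The cause here is the quadratization of the Flory-Huggins potential.

Theorem 3.1 supplies a remedy. For $\eta\ge\alpha/(\epsilon+\alpha)$, the stabilized scheme (3.5) converges with order $q$ to every smooth solution with values in $\mathcal O$, provided $\lambda\ge\max\{\alpha,\beta\max G''(\rho)\}$. Indeed, (4.1) then gives $N_\lambda\le0$ on principal vectors.

### 4.3. A uniformly convex energy

Let $d\in\{2,3\}$, $a=0$, $M_1=1$, and omit $\rho$. Consider

$$E(\phi)=\int_\Omega\Big(\frac\epsilon2|\nabla\phi|^2+\frac14|\nabla\phi|^4\Big)dx,\qquad\phi_t=\nabla\cdot\big((\epsilon+|\nabla\phi|^2)\nabla\phi\big),\tag{4.4}$$

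with the natural quadratization $Q=(\sqrt\epsilon\,p,\ |p|^2/\sqrt2)$. The maximum principle for directional derivatives shows that $\|\nabla\phi(t)\|_\infty$ does not increase. Hence smooth data have a unique global smooth solution [10].

**Theorem 4.2.** *(i) If $\|\nabla\phi_0\|_\infty^2<\epsilon/(2^q-1)$, the scheme (3.1) for (4.4) converges with order $q$ on every finite time interval.*

*(ii) For generic smooth data with $\|\nabla\phi_0\|_\infty^2>\epsilon/(2^q-1)$, there is a finite $T$ such that $\phi^n$ does not converge to the exact solution in the sense of distributions on $\Omega\times(0,T)$.*

*Proof.* On principal vectors, $A=\epsilon I+2p\otimes p$ and $N=|p|^2I$. Thus $\nu_-\ge0$ and $\nu_+=|p|^2/\epsilon$. Part (i) follows from Theorem 3.1 and the gradient bound.

For (ii), apply Theorem 3.2. Let $\bar\phi$ be the mean of $\phi$. Convexity and the Poincaré inequality give
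$$E\le(-\phi_t,\phi-\bar\phi)\le C\|\phi_t\|E^{1/2},$$
so the exact energy decays exponentially to zero. Choose $T$ with $E(\phi(T))<c$.

Suppose $\phi^n\to\phi$ in distributions. Extract a weak limit $Y$ of the bounded sequence $Y^n$ along the steps $\tau_j$. Then (2.4) and (3.11) give $0\le\frac12\|Y(t)\|^2\le E(\phi(t))-c$ for a.e. $t<T$. This is false for $t$ near $T$. □

**Remark 4.1.** *Even the heat equation $\phi_t=(\epsilon+\alpha)\Delta\phi$ is affected, if it is quadratized by the usual square root, $Q=(\sqrt\epsilon\,p,\sqrt{\alpha|p|^2+2B})$ with $B>0$. Here $0\le\nu_-\le\nu_+\le\alpha/\epsilon$, and $\nu_+=\alpha/\epsilon$ at critical points of $\phi$. So the scheme converges for all smooth data if $(2^q-1)\alpha<\epsilon$, and it diverges for generic smooth data if $(2^q-1)\alpha>\epsilon$.*

*For semilinear flows, such as the Allen-Cahn and Cahn-Hilliard equations, $\Pi N\Pi=0$ and (3.4) always holds. This explains the positive results in [20].*

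## 5. Concluding remarks

We have shown that the unconditional energy law of the first and second order IEQ schemes does not imply convergence for quasilinear gradient flows. Convergence is governed by the pointwise criterion (3.4). The BFS-PF model violates it for two independent reasons: the coupling energy is not convex at small gradients, and, for the standard parameters, the explicit part of the Flory-Huggins term is too large. Sufficient smoothing of the coupling, together with the stabilization (3.5), restores the optimal order for smooth solutions.

Some questions remain open. We do not treat equality in (3.4), or a violation that first appears at a positive time. We do not identify the weak limits of the divergent sequences. Weak nonconvergence of the physical variable alone is proved for (4.4), while for the BFS-PF model the weak statement concerns the pair $(u,Y)$. The scalar auxiliary variable schemes have a nonlocal coupling, and they are not covered by our localization argument.
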